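\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ro}{{\mathtt R_0}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
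\newcommand{\cW}{{\mathcal W}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Reducibility with an almost periodic potential]{A short proof of reducibility for the Schr\"odinger equation with an almost periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the reducibility theorem of Montalto and Procesi for the Schr\"odinger equation on the circle with a small, analytic, almost periodic perturbation of order two. It consists of one explicit change of variables and a KAM iteration in an algebra of exponentially decaying matrices. No pseudo-differential calculus and no smoothing remainder are needed. The conjugacy includes a reparametrization of time, which is implicit in the original statement. We show that it can be omitted exactly when a certain average of the leading coefficient is constant in time.
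\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A time dependent linear Schr\"odinger equation is called reducible if a bounded change of unknown makes it autonomous. Reducibility is the usual route to bounds on the solutions that are uniform in time. For quasi-periodic forcing it has been proved by KAM methods in many settings: see \cite{EK1} for bounded potentials on tori and \cite{BG} for unbounded perturbations. For perturbations of maximal order, the standard method comes from \cite{IPT,BBM}. One first conjugates the operator to constant coefficients up to a bounded or smoothing remainder, and then runs a KAM scheme. It was applied to Schr\"odinger equations in \cite{FP,F}, and to Klein--Gordon equations in \cite{BFPT}.

Montalto and Procesi \cite{MP} extended this method to infinitely many frequencies, in a setting inspired by Bourgain \cite{Bo}; see \cite{CMP} for a nonlinear sequel. They consider
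\begin{equation}\label{main}
\partial_t u=\ii\big(\partial_x^2+\e P(t)\big)u,\qquad
P(t)=\cV_2(x,\omega t)\partial_x^2+\cV_1(x,\omega t)\partial_x+\cV_0(x,\omega t),
\end{equation}
for $x\in\T:=\R/2\pi\Z$. Their proof, the only one we know, performs seven conjugations to reach a remainder of order $-2$, followed by a KAM scheme with loss of derivatives. The purpose of this paper is to give a much shorter one. All references to \cite{MP} are to the arXiv version.

We keep the setting of \cite{MP}. Let $\N=\{1,2,\dots\}$. The frequency $\omega$ lies in $\Ro:=[1,2]^\N$, which carries the product Lebesgue measure $\PP$. Fix $\eta>0$, put $|\ell|_\eta:=\sum_{i}i^\eta|\ell_i|$ for any real sequence $\ell$, and let $\Z^\infty_*$ be the set of integer sequences with $|\ell|_\eta<\infty$. Let $X$ be a Banach space. A function $\T^\infty:=\T^\N\to X$ is \emph{analytic on the strip $\s$} if it has the form
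\[
\sum_{\ell\in\Z^\infty_*}F_\ell\, e^{\ii\ell\cdot\f},\qquad \sum_\ell \|F_\ell\|_X\,e^{\s|\ell|_\eta}<\infty .
\]
Its restriction to $\f=\omega t$ is called \emph{almost periodic and analytic on the strip $\s$}. We write $e_j:=e^{\ii jx}$ and ${\bf E}_j:={\rm span}\{e_j,e_{-j}\}$. We let $\cH(\T_\s)$ be the space of functions $\sum u_je_j$ with finite norm $\sum|u_j|e^{\s|j|}$. The hypotheses are the following.

\begin{itemize}
\item[\bf (H1)] For some $\bar\s>0$, the functions $\cV_0,\cV_1,\cV_2$ are analytic on the strip $\bar\s$ with values in $\cH(\T_{\bar\s})$.
\item[\bf (H2)] $P$ is symmetric in $L^2(\T)$, that is, on $\T\times\T^\infty$,
\[
{\rm Im}\,\cV_2=0,\qquad {\rm Re}\,\cV_1=\partial_x\cV_2,\qquad {\rm Im}\,\cV_0=\tfrac12\partial_x\,{\rm Im}\,\cV_1 .
\]
\end{itemize}
By a solution we mean a function in $C(\R,L^2(\T))$ that satisfies the equation in the sense of distributions. We write $\av{\cdot}_x$ for the average in $x$ and $\av{\cdot}$ for the average in all variables, and we set
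\begin{equation}\label{m}
m(\f):=\big\langle(1+\e\cV_2)^{-1/2}\big\rangle_x^{-2},\qquad \lambda_2:=\av m=1+O(\e).
\end{equation}

\begin{theorem}[\bf Reducibility]\label{thm}
Assume {\bf (H1)} and {\bf (H2)}. For all small $\e>0$ there is a closed set $\Omega_\e\subset\Ro$, with $\PP(\Ro\setminus\Omega_\e)\le C\e^{1/80}$, such that the following holds for $\omega\in\Omega_\e$. The function
\[
\alpha:=(\omega\cdot\partial_\f)^{-1}(m/\lambda_2-1)
\]
is real and analytic on the strip $\bar\s/2$, and there are unitary operators $W_\infty(t)$ on $L^2(\T)$ with these properties.
\begin{enumerate}
\item If $\s>0$ and $\s+\sqrt\e\le\s'\le\bar\s/2$, the maps $W_\infty(t)^{\pm1}$ are almost periodic and analytic on the strip $\bar\s/2$, with values in $\cB(\cH(\T_{\s'}),\cH(\T_\s))$.
\item A function $u$ solves \eqref{main} if and only if
\[
u(t)=W_\infty(t)\,v\big(t+\alpha(\omega t)\big),\qquad\text{where}\qquad \partial_\tau v=\ii\cD_\infty v .
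\]
The operator $\cD_\infty$ is self-adjoint and time independent. It preserves each ${\bf E}_j$, $j\ge0$, and equals $-\lambda_2j^2+O(\e(1+j))$ there. In particular it is $2\times2$ block-diagonal, has order two, and commutes with $\partial_x^2$.
\item For every $s\ge0$, the operators $W_\infty(t)^{\pm1}$ are bounded on $H^s(\T)$, uniformly in $t$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Stability]\label{cor}
For $\omega\in\Omega_\e$, $s\ge0$ and $0<\s\le\bar\s/4$, the solutions of \eqref{main} satisfy
\[
\sup_t\|u(t)\|_{H^s}\le C_s\|u(0)\|_{H^s},\qquad
\sup_t\|u(t)\|_{\cH(\T_\s)}\le C\|u(0)\|_{\cH(\T_{\bar\s})}.
\]
\end{corollary}

Theorem \ref{thm} is \cite[Theorem 1.4]{MP}, with the reparametrization of time written out. In \cite{MP}, item (2) is printed as $u(t)=W_\infty(t)v(t)$. However, the map constructed there has the substitution $t\mapsto t+\alpha(\omega t)$ as one of its factors \cite[Sections 4.2 and 7]{MP}, so it does not act at fixed time.

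If $m$ is constant, for instance if $\cV_2$ does not depend on $\f$, then $\alpha=0$ and we obtain the printed statement literally. In general, the unitary operators $W_\infty(t)e^{\ii\alpha(\omega t)\cD_\infty}$ satisfy the printed items (2) and (3), but they are not analytic in time. No other choice does better.

\begin{proposition}[The change of time is necessary]\label{sharp}
Let $\omega\in\Omega_\e$ and $0<\s<\s'\le\bar\s/4$, and suppose that $m$ is not constant. Then there are no unitary operators $W'(t)$ and self-adjoint operator $\cD'$ commuting with $\partx$ such that both of the following hold:
\begin{itemize}
\item $W'(t)^{\pm1}$ are almost periodic and analytic, on some strip, with values in $\cB(\cH(\T_{\s'}),\cH(\T_\s))$;
\item $W'(t)e^{\ii t\cD'}v_0$ solves \eqref{main} for every $v_0\in L^2(\T)$.
\end{itemize}
\end{proposition}

Thus the fixed-time reading of the theorem is false already for $P(t)=\cos(\omega_1t)\partial_x^2$. Theorem \ref{thm} gives that reading in the case where it is true, and the form with a change of time in all cases.

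\begin{remark}
For fixed $\s<\s'$, the condition in item (1) is a smallness condition on $\e$, as in \cite{MP}. One may intersect $\Omega_\e$ with the Diophantine set of \cite{Bo,MP}, but the proof does not use that set. We do not reprove the two by-products \cite[Corollaries 1.5 and 1.6]{MP}, which are a finer expansion of the eigenvalues and a description of the set of frequencies in terms of them. On the first, see Remark \ref{drift}.
\end{remark}

\noindent{\bf Strategy of the proof.} A single substitution reduces \eqref{main} to a constant coefficient operator plus a small multiplication operator. It merges the first four conjugations of \cite{MP}, which go back to \cite{IPT,BBM,FP,F}. The regularization stops there.

The further smoothing in \cite{MP} pays for the divisors between the modes $j$ and $-j$, which are bounded below only by a multiple of $j^{-2}$. The norms of \cite{MP} place these two modes at distance zero. We keep them at distance $2|j|$, so that their coupling is exponentially small. A KAM step with cut-off $N$ then couples them only if $2|j|\le N$. It involves finitely many small divisors and loses no derivatives. Blocks that grow with the cut-off are an idea of Eliasson and Kuksin \cite{EK2}.

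Diagonalizing a block would destroy the exponential decay, so we never do it. We solve the homological equation by Cramer's rule instead, and use that a determinant is unchanged when the unknowns are rescaled by weights. For $2\times2$ blocks in KAM theory see \cite{CY}, and for KAM on the Floquet operator see, for example, \cite{DS}.

One more point needs care. The constant coefficient operator contains a drift $\lambda_1\partial_x$, and $\lambda_1=c+b\cdot\omega$ depends on $\omega$. The divisor $\omega\cdot\ell-2j\lambda_1$ is almost independent of $\omega$ when $\ell$ is close to $2jb$, and then it cannot be controlled by removing frequencies. In \cite{F}, the measure estimates in the presence of a drift rely on a non-degeneracy hypothesis. We avoid such a hypothesis by pairing the modes $j$ and $-j$ with a shift of the time Fourier index, equal to the integer vector nearest to $2jb$. Shifts of this kind are familiar from the reducibility of cocycles \cite{E}. Here they are chosen once, independently of $\omega$.

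\medskip
Sections \ref{s:fun} and \ref{s:op} introduce the algebras of functions and of matrices. Section \ref{s:nf} contains the change of variables, Section \ref{s:kam} the iteration, and Section \ref{s:meas} the measure estimate. Theorem \ref{thm} and Corollary \ref{cor} are proved in Section \ref{s:end}, and Proposition \ref{sharp} in the Appendix. No result from the papers cited above is used.

\section{Analytic functions on an infinite dimensional torus}\label{s:fun}

Throughout, $r:=\bar\s/20$ and $\e$ is small. Constants $C$ depend only on $\eta$, $\bar\s$ and the $\cV_i$, unless stated otherwise. We write
\[
\theta=(x,\f),\qquad \Lambda:=\Z\times\Z^\infty_*,\qquad |k|:=|j|+|\ell|_\eta\quad\text{for }k=(j,\ell)\in\Lambda .
\]

\begin{lemma}\label{count}
For $\rho>0$ one has $\sum_{\ell}e^{-\rho|\ell|_\eta}\le\exp(C\rho^{-1/\eta})$. For $N\ge1$,
\[
\Gamma(N):=\#\{k\in\Lambda:|k|\le N\}\le\exp\big(CN^{1/(1+\eta)}\big).
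\]
\end{lemma}

\begin{proof}
The sum equals $\prod_i\coth(\rho i^\eta/2)$. Its logarithm is at most $\int_0^\infty\log\coth(\rho t^\eta/2)\,dt=C\rho^{-1/\eta}$. Hence $\Gamma(N)\le(2N+1)\exp(\rho N+C\rho^{-1/\eta})$, and we take $\rho=N^{-\eta/(1+\eta)}$.
\end{proof}

\noindent{\bf Parameter dependence.} We give $\Ro$ the distance $\sup_i i^{-\eta}|\omega_i-\omega_i'|$. It induces the product topology, so closed sets are measurable. For a closed set $\Omega\subset\Ro$, the complex Lipschitz functions on $\Omega$ form a Banach algebra with norm $|g|_\Omega:=\sup|g|+\lip(g)$. We have
\begin{equation}\label{lip}
|\omega\cdot\ell|_\Omega\le3|\ell|_\eta,\qquad\qquad
|1/g|_\Omega\le\kappa^{-1}+\kappa^{-2}\lip(g)\quad\text{if }|g|\ge\kappa .
\end{equation}
All Fourier coefficients and matrix entries below belong to this algebra. For this reason no separate Lipschitz estimates will be needed.

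We call a continuous function $g:\Omega\to\R$ \emph{transversal} if, for some $i$, we have $|g(\omega)-g(\omega')|\ge\frac14|\omega_i-\omega'_i|$ whenever $\omega,\omega'\in\Omega$ differ only in the $i$-th coordinate. By Fubini's theorem, such a function satisfies
\begin{equation}\label{fubini}
\PP\{\omega\in\Omega:|g(\omega)|<\kappa\}\le8\kappa .
\end{equation}
The function $\omega\cdot\ell$ is transversal if $\ell\neq0$. By Lemma \ref{count}, the closed set
\begin{equation}\label{O0}
\Omega_0:=\big\{\omega\in\Ro:\ |\omega\cdot\ell|\ge\e^{1/8}e^{-r|\ell|_\eta}\ \text{ for all }\ell\ne0\big\}
\quad\text{satisfies}\quad\PP(\Ro\setminus\Omega_0)\le C\e^{1/8}.
\end{equation}

\noindent{\bf The algebra $\cH_\rho$.} Let $\cH_\rho$ be the space of series $f=\sum_{k\in\Lambda}f_k(\omega)e^{\ii k\cdot\theta}$ with
\[
\|f\|_\rho:=\sum_k|f_k|_\Omega\,e^{\rho|k|}<\infty .
\]
The set $\Omega$ is $\Omega_0$ until Section \ref{s:kam}, and a subset of it afterwards. The space $\cH_\rho$ is a Banach algebra, so powers of elements close to $1$ are defined by their series. Complex conjugation, the averages, and the zero-average primitive $\partial_x^{-1}$ are bounded on $\cH_\rho$. The operators $\partial_x$, $\partial_x^2$ and $\omega\cdot\partial_\f$ map $\cH_{\rho+r}$ boundedly to $\cH_\rho$. If $f=f(\f)$ has zero average, \eqref{lip} and \eqref{O0} give
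\begin{equation}\label{cohom}
\|(\omega\cdot\partial_\f)^{-1}f\|_\rho\le C\e^{-1/4}\|f\|_{\rho+3r}.
\end{equation}

For a pair $g=(g_1,g_2)$ of real functions in $\cH_\rho$, put $\|g\|_\rho:=\max(\|g_1\|_\rho,\|g_2\|_\rho)$ and
\[
\chi_g(\theta):=\theta+\big(g_1(\theta),\,\omega g_2(\theta)\big).
\]
The next lemma is a variant of the composition results in \cite[Section 2]{MP}.

\begin{lemma}\label{comp}
$(i)$ If $\|g\|_\rho\le r/3$, then $\|f\circ\chi_g\|_\rho\le\|f\|_{\rho+r}$.

$(ii)$ If $\|g\|_{\rho+2r}\le r/6$, then $\chi_g$ is a bijection of $\T\times\T^\infty$. Its inverse is $\chi_{\tilde g}$, with $\|\tilde g\|_\rho\le r/3$.
\end{lemma}

\begin{proof}
For $k=(j,\ell)$ we have $e^{\ii k\cdot\theta}\circ\chi_g=e^{\ii k\cdot\theta}\exp\big(\ii jg_1+\ii(\omega\cdot\ell)g_2\big)$. The exponent has norm at most $3|k|\|g\|_\rho$. This proves $(i)$. It also gives, for $g',g''$ in the ball of radius $r/3$,
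\begin{equation}\label{contr}
\|f\circ\chi_{g'}-f\circ\chi_{g''}\|_\rho\le\sum_k|f_k|_\Omega\,3|k|e^{(\rho+r)|k|}\,\|g'-g''\|_\rho\le\frac3r\|f\|_{\rho+2r}\|g'-g''\|_\rho .
\end{equation}
Hence $g'\mapsto-g\circ\chi_{g'}$ is a contraction of that ball. Its fixed point $\tilde g$ satisfies $\chi_g\circ\chi_{\tilde g}={\rm id}$.

It remains to see that $\chi_g$ is injective. If $\chi_g(\theta)=\chi_g(\theta')$, then $\theta'=\chi_{g'}(\theta)$ for the constant pair $g':=g(\theta)-g(\theta')$. Applying \eqref{contr} with $g''=0$ gives $|g'|\le\frac12|g'|$, so $\theta'=\theta$.
\end{proof}

\section{Linear operators}\label{s:op}

Let $\cM_\rho$ be the space of matrices $M=(M_{pp'})_{p,p'\in\Lambda}$ that are invariant under the simultaneous translation of $p$ and $p'$ by any $(0,\ell)$, and satisfy
\[
\|M\|_\rho:=\sum_{k\in\Lambda}e^{\rho|k|}\sup_{p}|M_{p+k,p}|_\Omega<\infty .
\]
By the triangle inequality for $|k|$, this is a Banach algebra. Taking adjoints preserves the norm, and deleting entries in a translation invariant way does not increase it. Multiplication by $f\in\cH_\rho$ has matrix $(f_{p-p'})$, whose norm is $\|f\|_\rho$. We use three further facts.

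\begin{itemize}
\item[(a)] An element $M\in\cM_\rho$ is the matrix, in the basis $e^{\ii p\cdot\theta}$, of the family of operators on $L^2(\T)$
\[
M(\f)e_{j'}:=\sum_{j,\ell}M_{(j,\ell),(j',0)}\,e^{\ii\ell\cdot\f}e_j .
\]
The map $M\mapsto M(\f)$ respects products and adjoints. Summing over the diagonals of $M$ gives $\|M(\f)\|_{\cB(H^s)}\le C_s\|M\|_{r}$.
\item[(b)] For the same reason, the operator norm of a finite submatrix of $M$ is at most $\|M\|_\rho$. So is its Lipschitz constant in $\omega$, measured in operator norm.
\item[(c)] Let $E$ be diagonal with $|E_p|\le C(1+|p|)^2$, and let $\rho>0$. Products of $E$ with elements of $\cM_\rho$ converge absolutely, entry by entry, and are associative. Each entry of $M_1EM_2$ is a bounded bilinear function of $M_1,M_2\in\cM_\rho$. Identities that involve $E$ are understood entrywise.
\end{itemize}

\section{Normal form}\label{s:nf}

In this section a dot denotes $\omega\cdot\partial_\f$. Put $a:=1+\e\cV_2$ and $w:=\e\,{\rm Im}\,\cV_1$. By {\bf (H2)}, equation \eqref{main} reads $\ii u_t+Hu=0$, where
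\[
H=\partial_x\,a\,\partial_x+\ii\big(w\partial_x+\tfrac12w_x\big)+\e\,{\rm Re}\,\cV_0 .
\]
With $m$, $\lambda_2$ as in \eqref{m} and $\alpha$ as in Theorem \ref{thm}, define
\begin{align*}
J&:=\sqrt{m/a}, & \beta&:=\partial_x^{-1}(J-1),\\
h&:=\av{wJ^2+J\dot\beta}_x, & \lambda_1&:=\av h,\\
S&:=\frac1{2m}\,\partial_x^{-1}\big(Jh-wJ^2-J\dot\beta\big), & A&:=\sqrt J\,e^{\ii S},\\
Y&:=\beta+(\omega\cdot\partial_\f)^{-1}\big(\lambda_1m/\lambda_2-h\big), & \chi&:=\chi_{(Y,\alpha)} .
\end{align*}
Since $\av J_x=1$, each primitive is taken of a function with zero average. All these functions are real, except $A$.

\begin{proposition}\label{nf}
Let $\omega\in\Omega_0$. There is a real function $Q$, with $\|Q\|_{14r}\le C\e$, such that
\begin{equation}\label{subst}
u(x,t)=A(x,\omega t)\,z\big(x+Y(x,\omega t),\,t+\alpha(\omega t)\big)
\end{equation}
is a smooth solution of \eqref{main} whenever $z(y,\tau)$ is a smooth solution of
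\begin{equation}\label{red}
\ii z_\tau=\big(-\lambda_2\partial_y^2-\ii\lambda_1\partial_y+Q(y,\omega\tau)\big)z .
\end{equation}
Moreover
\begin{equation}\label{nfest}
|A|^2=1+Y_x,\qquad\|A-1\|_{19r}\le C\e,\qquad\|(Y,\alpha)\|_{16r}\le C\e^{3/4},
\end{equation}
and $\lambda_1=c+b\cdot\omega$, where $c\in\R$ and $b\in\R^\N$ do not depend on $\omega$, $|c|\le C\e$ and $|b|_\eta\le C\e^2$.
\end{proposition}

\begin{proof}
The functions $w$, $m-1$, $J-1$, $\beta$ are $O(\e)$ in $\cH_{20r}$. Hence $h$, $S$, $A-1$ are $O(\e)$ in $\cH_{19r}$, and \eqref{cohom} gives the bound on $(Y,\alpha)$. By Lemma \ref{comp}, $\chi$ is invertible, and
\[
Q:=-\Big(\frac{\lambda_2}{mA}\,(HA+\ii\dot A)\Big)\circ\chi^{-1}
\]
satisfies $\|Q\|_{14r}\le C\e$.

The definitions give
\begin{equation}\label{ids}
1+Y_x=J,\qquad aJ^2=m,\qquad 1+\dot\alpha=m/\lambda_2,\qquad 2aJS_x+wJ+\dot Y=\lambda_1m/\lambda_2 .
\end{equation}
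Insert \eqref{subst} in $\ii u_t+Hu$. The coefficients of $Az_\tau$ and $Az_{yy}$ are $\ii m/\lambda_2$ and $m$. That of $Az_y$ is
\[
\ii\dot Y+a\Big(2J\frac{A_x}A+J_x\Big)+(a_x+\ii w)J=\frac{(aJ^2)_x}J+\ii\big(2aJS_x+wJ+\dot Y\big)=\ii\lambda_1\frac m{\lambda_2}.
\]
That of $z$ is $HA+\ii\dot A$. Since $\chi(x,\omega t)=(y,\omega\tau)$, we obtain
\[
\ii u_t+Hu=\frac{mA}{\lambda_2}\big(\ii z_\tau+\lambda_2z_{yy}+\ii\lambda_1z_y-Qz\big),
\]
which proves the first claim. The function $Q$ is real because, by \eqref{ids},
\[
{\rm Im}\big(\bar A(HA+\ii\dot A)\big)=(aJS_x)_x+\tfrac12(wJ)_x+\tfrac12\dot J=\tfrac12\partial_x\big(2aJS_x+wJ+\dot Y\big)=0 .
\]
Finally $\lambda_1=\av{wJ^2}+\av{\beta_x\dot\beta}$, and $w,J,\beta$ do not depend on $\omega$. So we take $c:=\av{wJ^2}$ and $b:=\sum_{(j,\ell)}j|\beta_{(j,\ell)}|^2\,\ell$.
\end{proof}

\begin{remark}\label{drift}
In general $b\ne0$. If $\cV_2=\cos(x+\f_1)$, then $\beta$ is a function of $x+\f_1$ and $b_1=\av{\beta_x^2}>0$. Up to sign, $\lambda_1$ is the constant of \cite[Section 4.4]{MP}. There, and in \cite[Corollary 1.5 and Section 6]{MP}, it is taken to be independent of $\omega$. The shifts $\nu^{(j)}$ below account for this dependence.
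\end{remark}

\section{The KAM reducibility scheme}\label{s:kam}

We write $x$ again for $y$. The Floquet operator of \eqref{red} is
\[
K:=-\ii\omega\cdot\partial_\f-\lambda_2\partial_x^2-\ii\lambda_1\partial_x+Q .
\]
Its matrix is $E+Q$, where $Q\in\cM_{14r}$ is Hermitian and $E$ is diagonal. For $p=(j,\ell)$,
\begin{equation}\label{E}
E_p=\omega\cdot\ell+\lambda_1j+\lambda_2j^2=\omega\cdot\xi(p)+cj+\lambda_2j^2,\qquad\xi(p):=\ell+jb .
\end{equation}

Let $\nu^{(j)}$ be the vector obtained by rounding each coordinate of $2jb$ to the nearest integer, with ties rounded towards zero. Then $\nu^{(-j)}=-\nu^{(j)}$ and
\begin{equation}\label{nu}
|\nu^{(j)}_i-2jb_i|\le\min\big(\tfrac12,\,2|jb_i|\big),\qquad\text{hence}\qquad|\nu^{(j)}|_\eta\le4|j|\,|b|_\eta .
\end{equation}
The \emph{partner} of $p=(j,\ell)$ is
\[
\bar p:=(-j,\ \ell+\nu^{(j)}).
\]
The map $p\mapsto\bar p$ is an involution of $\Lambda$. It commutes with translations in $\ell$ and does not depend on $\omega$.

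\begin{theorem}\label{kam}
There are a closed set $\Omega_\e\subset\Omega_0$ and matrices $U,Z\in\cM_{12r}$, defined on $\Omega_\e$, such that
\begin{equation}\label{conj}
(E+Q)U=U(E+Z).
\end{equation}
The matrix $U$ is unitary, with $\|U\|_{12r}\le2$. The matrix $Z$ is Hermitian, with $\|Z\|_{12r}\le C\e$, and $Z_{pp'}=0$ unless $p'\in\{p,\bar p\}$.
\end{theorem}

The measure of the set constructed in the proof is estimated in Section \ref{s:meas}.

\subsection{The reducibility step}\label{ss:step}

For $N\ge1$ we partition $\Lambda$ into \emph{$N$-blocks}. The block of $p$ is $\{p,\bar p\}$ if $|p-\bar p|\le N$, and $\{p\}$ otherwise. The partition becomes coarser as $N$ grows. Every block has diameter at most $N$, and a block with two points has $|j|\le N/2$. Two distinct blocks $B,B'$ are \emph{neighbours} if $|p-p'|\le N$ for some $p\in B$ and $p'\in B'$.

Let $\Omega\subset\Omega_0$ be closed, $\rho>0$ and $0<\kappa\le1/4$. Let $Z\in\cM_\rho$ be Hermitian and block-diagonal with respect to the $N$-blocks, with $\|Z\|_\rho\le1/8$. Put $\cN:=E+Z$, let $\cN_B$ be its restriction to the block $B$, and define the closed set
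\begin{equation}\label{O+}
\Omega_+:=\big\{\omega\in\Omega:\ \dist(\spec\cN_B,\spec\cN_{B'})\ge\kappa\ \text{ for all neighbours }B,B'\big\}.
\end{equation}

\begin{lemma}[\bf Homological equation]\label{hom}
Let $R\in\cM_\rho$ be Hermitian, with $R_{BB'}=0$ unless $B,B'$ are neighbours. On $\Omega_+$ there is a skew-Hermitian matrix $F\in\cM_\rho$ such that
\[
[\cN,F]=-R,\qquad\|F\|_\rho\le CN^{14}\,\Gamma(3N)\,\kappa^{-8}\|R\|_\rho .
\]
\end{lemma}

\begin{proof}
Put $F_{BB'}:=0$ unless $B,B'$ are neighbours. For neighbours we must solve
\[
\cO F_{BB'}=-R_{BB'},\qquad\cO X:=\cN_BX-X\cN_{B'} .
\]
This is a linear system of dimension $d\le4$. The eigenvalues of $\cO$ are the differences of the eigenvalues of $\cN_B$ and $\cN_{B'}$, so $|\det\cO|\ge\kappa^4$ on $\Omega_+$. The solution is therefore unique, and this makes $F$ translation invariant and skew-Hermitian.

To estimate it, write $\cO$ in the coordinates $e^{\rho|p-p'|}X_{pp'}$, for $p\in B$ and $p'\in B'$. The determinant is unchanged. The diagonal entries are
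\[
E_p-E_{p'}+Z_{pp}-Z_{p'p'} .
\]
A nonzero off-diagonal entry has the form $\pm Z_{q\bar q}$ times a ratio of weights, and this ratio is at most $e^{\rho|q-\bar q|}$. Such an entry therefore has norm at most $\|Z\|_\rho\le1$. Note that $|p-p'|\le3N$ on $B\times B'$.

If $d>1$, one block has two points, so $|j|\le2N$ on $B\cup B'$. All entries of $\cO$ then have norm at most $CN^2$. If $d=1$, the single entry has Lipschitz constant at most $CN$, because $\lambda_2$ does not depend on $\omega$, and its cofactor is $1$. In both cases the cofactors have norm at most $CN^6$, and $\lip(\det\cO)\le CN^8$. Cramer's rule and \eqref{lip} give
\[
e^{\rho|p-p'|}|F_{pp'}|_{\Omega_+}\le CN^{14}\kappa^{-8}\|R\|_\rho .
\]
Finally, $F$ has at most $\Gamma(3N)$ nonzero diagonals.
\end{proof}

Now let $P\in\cM_\rho$ be Hermitian, and split it as
\[
P=Z'+R+P^> .
\]
Here $Z'$ is the block-diagonal part, $P^>$ consists of the entries with $|p-p'|>N$, and $R$ is the rest. Lemma \ref{hom} applies to $R$ and gives $F$. By (c), we have $\frac d{dt}\,e^{-tF}\cN e^{tF}=-e^{-tF}Re^{tF}$. Hence
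\[
e^{-F}(E+Z+P)e^F=E+(Z+Z')+P_+,
\]
where
\[
P_+:=P^>+\big(e^{-F}Pe^F-P\big)-\int_0^1\big(e^{-tF}Re^{tF}-R\big)\,dt .
\]
The matrix $P_+$ is Hermitian. If $\|F\|_\rho\le1$ and $0<\rho'<\rho$, then
\begin{equation}\label{step}
\|Z'\|_\rho\le\|P\|_\rho,\qquad\|P_+\|_{\rho'}\le\big(e^{-(\rho-\rho')N}+C\|F\|_\rho\big)\|P\|_\rho .
\end{equation}

\subsection{Convergence}\label{ss:conv}

\begin{proof}[Proof of Theorem \ref{kam}]
Choose $\delta_0=C\e\ge\|Q\|_{14r}$ and $\rho_0=14r$, and set
\[
\delta_{n+1}:=\delta_n^{3/2},\qquad\rho_{n+1}:=\rho_n-\frac r{(n+1)^2},\qquad
N_n:=\frac{(n+1)^2}r\log\frac1{\delta_n},\qquad\kappa_n:=\delta_n^{1/40}.
\]
Then $\rho_n>12r$, and $N_n$ is increasing. The quantity
\[
\frac{N_n^{1/(1+\eta)}}{\log(1/\delta_n)}\le C(n+1)^2\Big(\big(\tfrac32\big)^n\log\frac1{\delta_0}\Big)^{-\eta/(1+\eta)}
\]
tends to zero with $\e$, uniformly in $n$. By Lemma \ref{count}, for any fixed $C$ and small $\e$,
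\begin{equation}\label{subexp}
CN_n^{14}\,\Gamma(3N_n)\le\delta_n^{-1/80}\qquad\text{for all }n\ge0 .
\end{equation}

Start from $\Omega_0$, $Z_0:=0$ and $P_0:=Q$. Suppose that on $\Omega_n$ we have Hermitian matrices $Z_n,P_n$, with $Z_n$ block-diagonal for the $N_n$-blocks and
\[
\|Z_n\|_{\rho_n}\le\sum_{i<n}\delta_i\le2\delta_0,\qquad\|P_n\|_{\rho_n}\le\delta_n .
\]
Apply the step with parameters $\rho_n,N_n,\kappa_n$. Call $\Omega_{n+1}$, $F_n$, $Z_{n+1}$, $P_{n+1}$ the resulting $\Omega_+$, $F$, $Z+Z'$, $P_+$. Lemma \ref{hom}, \eqref{subexp} and \eqref{step} give
\[
\|F_n\|_{\rho_n}\le\delta_n^{1-\frac15-\frac1{80}}\le\delta_n^{3/4},\qquad
\|P_{n+1}\|_{\rho_{n+1}}\le\big(\delta_n+C\delta_n^{3/4}\big)\delta_n\le\delta_{n+1}.
\]
Since $N_{n+1}\ge N_n$, the matrix $Z_{n+1}$ is block-diagonal for the $N_{n+1}$-blocks. This closes the induction.

On $\Omega_\e:=\bigcap_n\Omega_n$, the unitary matrices $U_n:=e^{F_0}\cdots e^{F_{n-1}}$ converge in $\cM_{12r}$ to a unitary matrix $U={\rm Id}+O(\e^{3/4})$. Likewise $Z_n\to Z$ and $P_n\to0$. Passing to the limit in $(E+Q)U_n=U_n(E+Z_n+P_n)$ gives \eqref{conj}.
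\end{proof}

\section{Measure estimates}\label{s:meas}

\begin{proposition}\label{meas}
In the setting of Section \ref{ss:step}, $\PP(\Omega\setminus\Omega_+)\le CN\Gamma(N)\kappa$. Consequently $\PP(\Ro\setminus\Omega_\e)\le C\e^{1/80}$.
\end{proposition}

By \eqref{E}, the derivative of $E_p$ with respect to $\omega_i$ is $\xi_i(p)$. Let $I_i(p)=I_i(\bar p)$ be the segment with endpoints $\xi_i(p)$ and $\xi_i(\bar p)$. By \eqref{nu}, for $p=(j,\ell)$,
\begin{equation}\label{seg}
I_i(p)\text{ has length at most }\tfrac12\text{ and lies within }3|jb_i|\text{ of }\ell_i .
\end{equation}
The partners were chosen so that the following dichotomy holds.

\begin{lemma}\label{dich}
If $p'\notin\{p,\bar p\}$, at least one of the following holds:
\begin{itemize}
\item[$(i)$] $\dist\big(I_i(p),I_i(p')\big)\ge\frac12$ for some $i$;
\item[$(ii)$] $|E_q-E_{q'}|\ge\frac12$ for all $q\in\{p,\bar p\}$, $q'\in\{p',\bar p'\}$ and all $\omega$.
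\end{itemize}
\end{lemma}

\begin{proof}
Let $p=(j,\ell)$ and $p'=(j',\ell')$. Suppose first that $|j|=|j'|$. Replacing $p'$ by its partner if necessary, we may assume $j=j'$, and then $\ell_i\ne\ell'_i$ for some $i$. The segments $I_i(p)$ and $I_i(p')$ have length at most $\frac12$ and differ by a nonzero integer translation. So $(i)$ holds.

Suppose now that $|j|\ne|j'|$ and that $(i)$ fails. Put $L:=|j|+|j'|\ge1$. By \eqref{seg}, $|\ell_i-\ell'_i|<\frac12+3L|b_i|$ for every $i$. The left side is an integer, so it is at most $6L|b_i|$. Hence $|\xi_i(q)-\xi_i(q')|\le9L|b_i|$. Since $|j^2-j'^2|\ge L$, formula \eqref{E} gives
\[
|E_q-E_{q'}|\ge L\big(\lambda_2-|c|-18|b|_\eta\big)\ge\tfrac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{meas}]
Let $B,B'$ be neighbours, and choose $p=(j,\ell)\in B$ and $p'=(j',\ell')\in B'$ with $|p-p'|\le N$. Then $p'\notin\{p,\bar p\}$, since otherwise $B=B'$. Let $\mu(\omega)$ be either the smallest or the largest eigenvalue of $\cN_B$, and choose $\mu'$ in the same way for $\cN_{B'}$. We claim that
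\begin{equation}\label{one}
\PP\{\omega\in\Omega:|\mu-\mu'|<\kappa\}\le8\kappa .
\end{equation}

In case $(ii)$ of Lemma \ref{dich}, fact (b) gives $|\mu-\mu'|\ge\frac12-\frac28\ge\kappa$, so the set is empty. In case $(i)$, let $\omega,\omega'\in\Omega$ differ only in the $i$-th coordinate. By \eqref{E} and (b),
\[
\Big\|\frac{\cN_B(\omega)-\cN_B(\omega')}{\omega_i-\omega_i'}-\diag_{q\in B}\xi_i(q)\Big\|\le\frac18 .
\]
By the min--max principle, the difference quotient of $\mu$ lies within $\frac18$ of $I_i(p)$. Likewise, that of $\mu'$ lies within $\frac18$ of $I_i(p')$. So $\mu-\mu'$ is transversal, and \eqref{one} follows from \eqref{fubini}.

It remains to count the conditions. Translating both blocks in $\ell$ does not change $\mu-\mu'$, so we may take $\ell'=0$. There are at most $(8N+1)\Gamma(N)$ pairs $(p,p')$ with $|j'|\le4N$, and each gives at most four conditions.

If $|j'|>4N$, then $|j|>3N$, the integers $j$ and $j'$ have the same sign, and both blocks are single points. If $j\ne j'$, then
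\[
|E_p-E_{p'}|\ge7\lambda_2N-|\lambda_1|N-2N\ge\tfrac12,
\]
and nothing is removed. If $j=j'$, then $Z_{pp}=Z_{p'p'}$, so $\mu-\mu'=\omega\cdot\ell$ whatever the value of $j$. This adds at most $\Gamma(N)$ conditions, and the first estimate is proved.

By \eqref{subexp}, it gives $\PP(\Omega_n\setminus\Omega_{n+1})\le\delta_n^{1/80}$. Summing over $n$ and using \eqref{O0} gives the second estimate.
\end{proof}

\section{Proof of Theorem \ref{thm} and Corollary \ref{cor}}\label{s:end}

The measure of $\Omega_\e$ was estimated in Proposition \ref{meas}, and the analyticity of $\alpha$ is in \eqref{nfest}. Fix $\omega\in\Omega_\e$. For $j\ge0$ put $p_j:=(j,0)$ and $p_{-j}:=\overline{p_j}$. Thus $p_j=(j,\ell^{(j)})$ for all $j\in\Z$, with $|\ell^{(j)}|_\eta\le C\e^2|j|$ by \eqref{nu}. Define
\[
\Psi(\f)e_j:=e^{\ii\ell^{(j)}\cdot\f}\,U(\f)e_j=\sum_{p\in\Lambda}U_{p\,p_j}e^{\ii p\cdot\theta},\qquad
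\cD_\infty e_{j'}:=-\sum_{j\in\{j',-j'\}}(E+Z)_{p_jp_{j'}}\,e_j,
\]
and
\[
\big[\cW(\f)v\big](x):=A(x,\f)\,\big[\Psi(\f+\omega\alpha(\f))v\big]\big(x+Y(x,\f)\big),\qquad W_\infty(t):=\cW(\omega t).
\]
The operator $\Psi(\f)$ is unitary by (a). So is $\cW(\f)$, because $|A|^2=1+Y_x$. The properties of $\cD_\infty$ in item (2) follow from \eqref{E} and Theorem \ref{kam}.

\smallskip
\noindent{\sc Proof of (1).} We have $\Psi e_j=e^{\ii jx}\psi_j$ with $\|\psi_j\|_{12r}\le2e^{12r|\ell^{(j)}|_\eta}$. Therefore $\cW e_j=e^{\ii jx}f_j$, where $f_j:=A\,e^{\ii jY}(\psi_j\circ\chi)$. By \eqref{nfest} and Lemma \ref{comp},
\[
\|f_j\|_{11r}\le4e^{\delta|j|},\qquad\delta:=C\e^{3/4}<\min(r,\sqrt\e).
\]
So the matrix entries of $\cW(\f)$, as functions of $\f$, satisfy $\|\cW_{jj'}\|_{11r}\le4e^{\delta|j'|-11r|j-j'|}$. The entries of $\cW^{-1}$ are $\overline{\cW_{j'j}}$. For both signs we get
\[
\|(\cW^{\pm1})_{jj'}\|_{11r}\le4e^{\delta|j'|-(11r-\delta)|j-j'|}.
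\]
Let $\s+\sqrt\e\le\s'\le\bar\s/2=10r$. The Fourier coefficients in $\f$ of $\cW^{\pm1}$ then satisfy
\begin{align*}
\sum_\ell e^{10r|\ell|_\eta}\big\|(\cW^{\pm1})_\ell\big\|_{\cB(\cH(\T_{\s'}),\cH(\T_\s))}
&\le\sum_{j,j'}e^{\s|j|-\s'|j'|}\,\|(\cW^{\pm1})_{jj'}\|_{11r}\\
&\le4\sum_{j,j'}e^{-(\s'-\s-\delta)|j'|-(r-\delta)|j-j'|}<\infty .
\end{align*}

\noindent{\sc Proof of (2).} The column of index $p_j$ in \eqref{conj} says that $K(\Psi e_j)=-\Psi\cD_\infty e_j$. Hence, if $v_0$ is a trigonometric polynomial, $z(\tau):=\Psi(\omega\tau)e^{\ii\tau\cD_\infty}v_0$ is a smooth solution of \eqref{red}. By Proposition \ref{nf},
\begin{equation}\label{sol}
W_\infty(t)\,e^{\ii(t+\alpha(\omega t))\cD_\infty}v_0
\end{equation}
is a smooth solution of \eqref{main}. By density and unitarity, \eqref{sol} is a solution for every $v_0\in L^2(\T)$.

Conversely, let $u$ be any solution. Since $H$ is symmetric, the scalar product of $u$ with a smooth solution is constant in time. Testing against the solutions \eqref{sol} shows that $e^{-\ii(t+\alpha(\omega t))\cD_\infty}W_\infty(t)^{-1}u(t)$ is constant. So $u$ has the form \eqref{sol}.

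\smallskip
\noindent{\sc Proof of (3).} The operators $\Psi(\f)^{\pm1}$ are bounded on $H^s$ by (a). The functions $A^{\pm1}$ and $Y$ have all their $x$-derivatives bounded uniformly in $\f$, and $1+Y_x\ge\frac12$. Hence $v\mapsto A\,v(\cdot+Y)$ and its inverse are uniformly bounded on $H^s$, by the chain rule and interpolation. \qed

\smallskip
\noindent{\sc Proof of Corollary \ref{cor}.} By item (2),
\[
u(t)=W_\infty(t)\,e^{\ii(t+\alpha(\omega t)-\alpha(0))\cD_\infty}\,W_\infty(0)^{-1}u(0).
\]
The middle factor is unitary on each ${\bf E}_j$. It is therefore an isometry of $H^s$, and has norm at most $\sqrt2$ on every $\cH(\T_\s)$. Now use item (3), and item (1) with $(\s,\s')=(\bar\s/4,\bar\s/3)$ and $(\bar\s/3,\bar\s/2)$. \qed

\appendix
\section{The reparametrization of time}

\begin{proof}[Proof of Proposition \ref{sharp}]
Suppose that $W'$ and $\cD'$ exist. Constants in this proof may depend on them and on $\e$ and $\omega$. For large $j$, let $f\in{\bf E}_j$ be a unit eigenvector of $\cD_\infty$. Its eigenvalue satisfies $\mu\le-j^2/2$. Let $f'$ run over an orthonormal basis of eigenvectors of $\cD'$, with $f'\in{\bf E}_{j'}$ and eigenvalue $\mu'$.

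The scalar product of two solutions is constant, so
\[
G(t):=\big(W'(t)f',W_\infty(t)f\big)_{L^2}=c_{f'}\,e^{\ii(\mu-\mu')t+\ii\mu\alpha(\omega t)},\qquad\text{with}\qquad\sum_{f'}|c_{f'}|^2=1 .
\]
Since $|\omega\cdot\ell|\le2|\ell|_\eta$, both $G(t)$ and $\alpha(\omega t)$ extend holomorphically to a neighbourhood of a strip $|{\rm Im}\,t|\le y$. The width $y>0$ does not depend on $f$ or $f'$, and $|G|\le Ce^{\bar\s(j+j')}$ on the strip. For real $t$,
\[
{\rm Im}\,\alpha\big(\omega(t+\ii y)\big)=\ii\sum_{\ell\ne0}\alpha_\ell\,\sinh(y\,\omega\cdot\ell)\,e^{\ii(\omega\cdot\ell)t}.
\]
This function is not constant, because $\alpha\ne0$ and the numbers $\omega\cdot\ell$ are distinct and nonzero. Choose $t_1,t_2$ with imaginary part $y$ such that $4\vartheta:={\rm Im}\,\alpha(\omega t_1)-{\rm Im}\,\alpha(\omega t_2)>0$. Then $|G(t_1)G(\bar t_2)|=|c_{f'}|^2e^{-4\vartheta\mu}$, and therefore
\[
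|c_{f'}|\le Ce^{\bar\s(j+j')-\vartheta j^2}.
\]
On the other hand, $W'(0)^{-1}W_\infty(0)$ is bounded from $\cH(\T_{\bar\s/2})$ to $\cH(\T_\s)$. Hence
\[
|c_{f'}|=\big|\big(f',W'(0)^{-1}W_\infty(0)f\big)_{L^2}\big|\le Ce^{\bar\s j-\s j'} .
\]
Use the first bound for $j'\le j^{3/2}$ and the second for $j'>j^{3/2}$. We find that $\sum_{f'}|c_{f'}|^2\to0$ as $j\to\infty$, which is a contradiction.
\end{proof}

\end{document}
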